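\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\div{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\sR}{\mathsf{r}}
\allowdisplaybreaks

\title{Sharp error bounds for the Foldy-Lax approximation of elastic waves scattered by arbitrarily many small rigid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
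We study time-harmonic elastic scattering by $M$ rigid bodies of maximum diameter $a$ and minimum distance $d$, located in a bounded domain $\Omega\subset\R^3$. Below the first Dirichlet eigenfrequency of $\Omega$, we show that the Foldy-Lax approximation of the far-fields holds as soon as $a$ and $a/d$ are small, whatever the number and the shapes of the bodies. Its error is at most a constant times
$$\min\{1,Ma\}\Big(a+\min\big\{M^{1/3}(a/d)^2,\,(a/d)^{3/2}\big\}\Big),$$
and this order is attained. Above that eigenfrequency the same bound holds, for every cluster, away from a bounded number of exceptional frequencies. There are none for dilute or evenly distributed clusters. In general they cannot be removed: we construct two clusters with the same Foldy-Lax system whose far-fields stay apart as $a$ and $a/d$ tend to zero.
\end{abstract}

\section{Introduction and statement of the results}

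Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected exterior. Let $D_1,\dots,D_M\subset\Omega$ be Lipschitz domains with connected exteriors and disjoint closures, and let $z_m\in D_m$. We call $K:=\bigcup_m\bar D_m$ a cluster. No uniformity is required of the shapes, the Lipschitz constants or the relative sizes of the bodies.

The Lam\'e constants satisfy $\mu>0$ and $3\lambda+2\mu>0$. We put $L:=-\mu\Delta-(\lambda+\mu)\nabla\div$, $c_p:=\sqrt{\lambda+2\mu}$, $c_s:=\sqrt\mu$ and, for a frequency $\omega$, $\kappa_p:=\omega/c_p$, $\kappa_s:=\omega/c_s$. The incident field is a \emph{unit plane wave} $U^i(x)=v\,e^{i\kappa\theta\cdot x}$. By this we mean that $\theta\in\Sp$, $|v|\le1$, and either $\kappa=\kappa_p$, $v\parallel\theta$, or $\kappa=\kappa_s$, $v\perp\theta$. The total field $U^t=U^i+U^s$ solves
\begin{equation}\label{problem}
(L-\omega^2)U^t=0\ \text{ in }\R^3\setminus K,\qquad U^t=0\ \text{ on }\partial K,
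\end{equation}
and $U^s$ is outgoing, i.e. it satisfies the Kupradze radiation conditions. This problem has a unique solution in $H^1_{loc}$, see \cite{Kup,McL} for the classical theory. The P-part and the S-part of the far-field are defined by
$$
U^s(x)=\frac{e^{i\kappa_p|x|}}{|x|}U_p^\infty(\hat x)+\frac{e^{i\kappa_s|x|}}{|x|}U_s^\infty(\hat x)+O(|x|^{-2}),\qquad \hat x:=\frac x{|x|}.
$$
Let $\Gamma^\omega$ be the Kupradze matrix. Let the matrix density $\sigma_m$ solve $\int_{\partial D_m}\Gamma^0(x-y)\sigma_m(y)\,ds(y)=I$ for $x\in\partial D_m$, and let $C_m:=\int_{\partial D_m}\sigma_m\,ds$ be the elastic capacitance. The Foldy-Lax system is
\begin{equation}\label{FL}
(\mathbf BQ)_m:=C_m^{-1}Q_m+\sum_{j\ne m}\Gamma^\omega(z_m-z_j)Q_j=-U^i(z_m),\qquad m=1,\dots,M.
\end{equation}

\begin{definition}
We use the following notation.
\begin{enumerate}
\item $a:=\max_m\diam D_m$ and $d:=\min_{m\ne j}\dist(D_m,D_j)$, with $d:=\diam\Omega$ if $M=1$.
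\item $\omega_{\max}>0$ is an arbitrary fixed number, and $\omega\in(0,\omega_{\max}]$.
\item $\Lambda(O)$ is the first Dirichlet eigenvalue of $L$ in a bounded open set $O$.
\item $\displaystyle \tau:=\min\{1,Ma\}$ and $\displaystyle\eta:=a+\min\Big\{M^{1/3}\Big(\frac ad\Big)^2,\Big(\frac ad\Big)^{3/2}\Big\}$.
\end{enumerate}
\end{definition}

Note that $\eta$ is small exactly when $a$ and $a/d$ are small, regardless of $M$. Our main theorem reads as follows.

\begin{theorem}\label{main}
There are positive constants $N,c_0,c_1,C$, depending only on $\Omega,\lambda,\mu$ and $\omega_{\max}$, with the following property. For every cluster there is a set $\Sigma$ of at most $N$ frequencies such that, if
\begin{equation}\label{cond}
\eta\le c_0\,\delta,\qquad\text{where }\delta:=\min\{1,\dist(\omega,\Sigma)\},
\end{equation}
then the system \eqref{FL} is invertible and
\begin{align}
U_p^\infty(\hat x)&=\frac{1}{4\pi c_p^2}(\hat x\otimes\hat x)\sum_{m=1}^Me^{-i\kappa_p\hat x\cdot z_m}Q_m+\cR_p,\label{expp}\\
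U_s^\infty(\hat x)&=\frac{1}{4\pi c_s^2}(I-\hat x\otimes\hat x)\sum_{m=1}^Me^{-i\kappa_s\hat x\cdot z_m}Q_m+\cR_s,\label{exps}
\end{align}
where, for all $\hat x\in\Sp$ and all unit plane waves,
\begin{equation}\label{rem}
|\cR_p|+|\cR_s|\le C\,\tau\,\eta\;\frac{\log^2(e/\delta)}{\delta}.
\end{equation}
One can take $\Sigma=\emptyset$, hence $\delta=1$, in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\omega_{\max}^2<\Lambda(\Omega)$.
\item $Ma\le c_1$.
\item No ball of radius $a^{1/3}$ contains more than $\gamma$ of the points $z_m$.
\item Each $D_m$ contains a ball of radius $a/\gamma$ and, for some $h\ge a$, every ball of radius $h$ centered in $\Omega$ contains at least one and at most $\gamma$ of the points $z_m$.
\end{enumerate}
In {\rm(iii)} and {\rm(iv)} the number $\gamma\ge1$ is arbitrary, and $c_0$ and $C$ depend on it too.
\end{theorem}

The next two theorems show that the rate $\tau\eta$ and the threshold $\Lambda(\Omega)$ cannot be improved.

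\begin{theorem}\label{sharp}
For each $\omega>0$ there is $c>0$ with the following property. Let $M\ge8$ and $a,d>0$ satisfy $a\le cd$ and $Md^3\le c$, and compute $\tau,\eta$ from these numbers. Then there are at most $M$ balls $D_m\subset\Omega$ of diameter $a$, at mutual distances at least $d$, and points $z_m\in D_m$, such that \eqref{FL} is invertible and $|\cR_p|\ge c\,\tau\eta$ for some $\hat x$ and some unit plane wave.
\end{theorem}

The inequality $Md^3\le C$ holds for every cluster in $\Omega$. So Theorem \ref{sharp} covers, up to constants, the whole range of the parameters.

\begin{theorem}\label{failure}
Let $\omega_{\max}^2>\Lambda(\Omega)$ and $1<s<3$. There is $c>0$ such that, for every small $a$, one can find two clusters in $\Omega$ and a frequency $\omega\le\omega_{\max}$ as follows. Both clusters consist of $M\asymp a^{-s}$ balls of diameter $a$, with $d\asymp a^{s/3}$. They have the same points $z_m$ and the same capacitances $C_m$. Their far-fields differ by at least $c$ for some $\hat x$ and some unit plane wave.
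\end{theorem}

Thus, above the threshold, no formula built from the $z_m$ and the $C_m$ can approximate the far-fields of all clusters at all frequencies as $a$ and $a/d$ tend to zero.

\bigskip

The expansions \eqref{expp}--\eqref{exps} are due to Challa and Sini \cite{CS15}, following their acoustic work \cite{CS14}. They assume uniformly Lipschitz shapes and $\sqrt{M-1}\,a/d\le c_0$, and their remainder is
\begin{equation}\label{old}
O\Big(Ma^2+M(M-1)\frac{a^3}{d^2}+M(M-1)^2\frac{a^4}{d^3}\Big).
\end{equation}
This tends to zero only if $Ma$ does. Their refinement for non-flat bodies allows $M=a^{-s}$ for certain $s<4/3$. They invert \eqref{FL} under a condition which forces $\kappa_s\diam\Omega<1/2$. That situation is contained in case (i). Indeed, one may replace $\Omega$ by its convex hull, and the Faber-Krahn and isodiametric inequalities give $\Lambda(\Omega)\ge4\pi^2\mu/(\diam\Omega)^2$, so that $\omega_{\max}\diam\Omega<2\pi c_s$ suffices. Our remainder obeys both
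$$\tau\eta\le Ma^2+M^{4/3}a^3/d^2\qquad\text{and}\qquad\tau\eta\le a+(a/d)^{3/2}.$$
The first bound improves \eqref{old}, and the second does not involve $M$.

Among later works, Al-Musallam, Challa and Sini \cite{ACS} derive the equivalent elastic medium for $M=O(a^{-1})$ and $d\asymp a^t$, $1/3\le t<1/2$, assuming $\kappa_s\diam\Omega<2$ and a further smallness condition. For acoustic waves, Challa, Mantile and Sini \cite{CMS} treat $M=a^{-s}$, $d=a^t$ with some $s>1$. Their remainder contains the term $a^{4-3s-t}$, and they invert the system when $\cos(\kappa|z_m-z_j|)\ge0$ for all $m,j$. Feppon and Ammari \cite{FA} consider random sound-soft clusters with $Ma=O(1)$. For the Maxwell system, where the bodies act as dipoles, Bouzekri and Sini \cite{BS} study the regime $a\asymp d$. The static Dirichlet problems are treated by Maz'ya and Movchan \cite{MM} and, for the Lam\'e system, by Maz'ya, Movchan and Nieves \cite{MMN}. We know of no earlier far-field bound for rigid or sound-soft bodies that is uniform in $M$.

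Our proofs do not rely on the estimates of \cite{CS15}. We measure all the densities together, in the energy norm of the whole cluster, and we borrow several ideas. Integral equations for distributions carried by a compact set are used in \cite{Cae}. Foldy-Lax models are viewed as Galerkin schemes, for a fixed number of bodies, by Kachanovska and Savchuk \cite{KS}. Point charges are spread over balls to exploit the energy in \cite{MM}. Bounds outside small sets of frequencies are known for a fixed obstacle at high frequency \cite{LSW,CWS}; we need uniformity in the obstacle and argue differently. Theorem \ref{failure} rests on the solidification of dense clusters \cite{RT} and on the resonances of a Faraday cage, studied asymptotically in \cite{HH}.

We record two consequences of Theorem \ref{main} and of its proof.

\begin{corollary}\label{cor}
Assume one of {\rm(i)--(iv)}, and $\eta\le c_0$.
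\begin{enumerate}
\item If $M\le a^{-s}$ and $d\ge a^t$ with $t<1$, then the remainders are of order
$$a^{\max\{1-s,0\}}\big(a+a^{\max\{2-2t-s/3,\;3(1-t)/2\}}\big),$$
which tends to zero for every $s$. For $s=1$, $t=1/3$, condition {\rm(iii)} is automatic and the remainders are $O(a)$.
\item If each $D_m$ is symmetric with respect to $z_m$, for instance a ball centered at $z_m$, then
$$|\cR_p|+|\cR_s|\le C\min\{1,Ma\}\big(a+(a/d)^3\big).$$
\end{enumerate}
\end{corollary}

For $s=1$, $t=1/3$, the rate given in \cite{CS15} is $O(a^{1/2})$. Two questions about $\Sigma$ are left open: whether it can be taken empty when $\omega_{\max}^2=\Lambda(\Omega)$, and whether (ii) can be relaxed to $Ma\le\gamma$ with no condition on the distribution. Our constants come partly from compactness, and we do not claim that the dependence on $\delta$ in \eqref{rem} is optimal.

Section \ref{s2} derives Theorem \ref{main} and Corollary \ref{cor} from a uniform solvability statement, which is established in Section \ref{s3}. Theorems \ref{sharp} and \ref{failure} are proved in Section \ref{s4}. The appendix contains a unique continuation lemma.

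\section{Proof of Theorem \ref{main}}\label{s2}

Taking $c_0$ small, we may assume in this section and the next that $a\le1$ and $d\ge16a$. The constants $C$ depend only on $\Omega,\lambda,\mu,\omega_{\max}$, and on $\gamma$ in cases (iii) and (iv). We write $\Omega^+$ for the closed $1$-neighborhood of $\Omega$, and we fix a ball $B$ containing the $(3+\diam\Omega)$-neighborhood of $\Omega$. The dot product and the duality bracket are bilinear.

\subsection{The fundamental solution}

With $\Phi_\kappa(x):=e^{i\kappa|x|}/(4\pi|x|)$, we have $\Gamma^\omega=\mu^{-1}\Phi_{\kappa_s}I+\omega^{-2}\nabla\nabla^\top(\Phi_{\kappa_s}-\Phi_{\kappa_p})$. Expanding the exponentials gives
\begin{equation}\label{series}
\Gamma^\omega(x)=\frac1{4\pi}\sum_{l\ge0}\frac{(i\omega)^l|x|^{l-1}}{l!\,(l+2)}\Big[\Big(\frac{l+1}{c_s^{l+2}}+\frac1{c_p^{l+2}}\Big)I-(l-1)\Big(\frac1{c_s^{l+2}}-\frac1{c_p^{l+2}}\Big)\hat x\otimes\hat x\Big].
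\end{equation}
This matrix is even and symmetric, $\Gamma^0(x)\ge c|x|^{-1}I$, and $|\nabla^k\Gamma^\omega(x)|\le C_k|x|^{-1-k}$ on bounded sets. The term $l=1$ is constant in $x$. Hence $\Gamma^\omega-\Gamma^0$ is an entire function of $\omega$ with values in $W^{3,1}_{loc}$, vanishing at $\omega=0$. Put
$$
\Psi_\omega(\theta,x):=\frac1{4\pi}\Big[c_p^{-3/2}(\theta\otimes\theta)e^{i\kappa_p\theta\cdot x}+c_s^{-3/2}(I-\theta\otimes\theta)e^{i\kappa_s\theta\cdot x}\Big].
$$
From $\operatorname{Im}\Phi_\kappa(x)=\frac{\kappa}{16\pi^2}\int_{\Sp}e^{i\kappa\theta\cdot x}d\theta$ we get
\begin{equation}\label{imgamma}
\operatorname{Im}\Gamma^\omega(x-y)=\omega\int_{\Sp}\Psi_\omega(\theta,x)\overline{\Psi_\omega(\theta,y)}\,d\theta.
\end{equation}

\subsection{The representation via a potential of finite energy}

Let $\cH\subset L^6$ be the completion of $C_c^\infty(\R^3;\mathbb C^3)$ for the norm $\|u\|_\cH^2:=\int\mu|\nabla u|^2+(\lambda+\mu)|\div u|^2$. For a compact set $E\subset\Omega^+$, let $X(E)$ be the closed subspace of $\cH'$ consisting of the elements supported in $E$. Its norm is written $\|\cdot\|$. For $f,g\in X(\Omega^+)$ put
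$$
G_\omega f:=\Gamma^\omega*f,\qquad \sS_\omega(f,g):=\langle g,G_\omega f\rangle,\qquad \sR_\omega:=\sS_\omega-\sS_0 .
$$
These forms are symmetric, and $(f,g):=\sS_0(f,\bar g)$ is the scalar product of $X(\Omega^+)$. We have
$$
|\langle f,v\rangle|\le C\|f\|\|v\|_{H^1(B)},\qquad\|G_\omega f\|_{H^1(B)}\le C\|f\|,\qquad \|G_\omega\rho\|_{H^2(B)}\le C\|\rho\|_{L^2}\quad(\operatorname{supp}\rho\subset B).
$$
Also $G_\omega(L-\omega^2)u=u$ whenever $u$ is an outgoing solution outside a compact set, in particular when $u$ has compact support.

By the regularity of its kernel, $G_\omega-G_0$ is bounded from $X(\Omega^+)$ to $H^2(B)$, hence compact into $H^1(B)$, and it is analytic in $\omega$. Consequently
\begin{equation}\label{rsmall}
|\sR_\omega(f,g)|\le C\omega\|f\|\|g\|,
\end{equation}
and $\sR_\omega(f,g)$ and $\partial_\omega\sR_\omega(f,g)$ are jointly continuous in $(\omega,f,g)$ when $f,g$ range over a bounded set with the weak topology.

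Define $F_\omega f(\theta):=\langle f,\overline{\Psi_\omega(\theta,\cdot)}\rangle$. This operator is compact into $L^2(\Sp)^3$ and analytic in $\omega$. The far-fields of $u=G_\omega f$ are
\begin{equation}\label{ff}
u_p^\infty(\hat x)=\frac{\hat x\otimes\hat x}{4\pi c_p^2}\langle f,e^{-i\kappa_p\hat x\cdot y}\rangle,\qquad u_s^\infty(\hat x)=\frac{I-\hat x\otimes\hat x}{4\pi c_s^2}\langle f,e^{-i\kappa_s\hat x\cdot y}\rangle,
\end{equation}
so $F_\omega f=c_p^{1/2}u_p^\infty+c_s^{1/2}u_s^\infty$.

For a cluster $K$, define the operator $S_\omega$ on $X(K)$ by $(S_\omega f,g):=\sS_\omega(f,\bar g)$. Then $S_\omega-I$ is compact and, by \eqref{imgamma},
\begin{equation}\label{optical}
S_\omega-S_\omega^*=2i\omega F_\omega^*F_\omega .
\end{equation}
Since the bodies are Lipschitz, a field $v\in H^1_{loc}$ vanishes in $\bigcup D_m$ if and only if $\langle g,v\rangle=0$ for all $g\in X(K)$. Indeed, such a field is locally an $H^1$-limit of smooth fields supported off $K$, see \cite[Chapter 3]{McL}.

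Given an incident wave $U$, extend the total field by zero inside the bodies and put $f^U:=(L-\omega^2)U^t\in X(K)$. Then $U^t=U+G_\omega f^U$, and the boundary condition becomes
\begin{equation}\label{IE}
\sS_\omega(f^U,g)=-\langle g,U\rangle\qquad\text{for all }g\in X(K).
\end{equation}
The following proposition is proved in Section \ref{s3}.

\begin{proposition}\label{stab}
There are positive constants $N,c_0,C$ and $c_1\le1$ such that:
\begin{enumerate}[\rm(a)]
\item if $\omega\le c_1$ or $Ma\le c_1$, then $\|S_\omega^{-1}\|\le2$;
\item for every cluster there is a set $\Sigma$ of at most $N$ frequencies such that $\|S_\omega^{-1}\|\le C/\delta$ for $\omega\notin\Sigma$;
\item in cases {\rm(i), (iii)} and {\rm(iv)}, $\|S_\omega^{-1}\|\le C$ for all $\omega\le\omega_{\max}$, provided that $\eta\le c_0$.
\end{enumerate}
\end{proposition}

\subsection{Estimates on the total charges}

In this subsection $f=\sum_mf_m$ with $f_m\in X(\bar B(z_m,a))$, and similarly for $g$. Every element of $X(K)$ has this form. The total charge $q_m\in\mathbb C^3$ of $f_m$ is defined by $q_m\cdot e=\langle f_m,e\rangle$ for constant vectors $e$. We put $B_m:=B(z_m,2a)$.

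\subsubsection{A single obstacle}

\begin{lemma}\label{local}
The following estimates hold.
\begin{enumerate}[\rm(a)]
\item $\|f_m\|\le C\|\nabla G_0f\|_{L^2(B_m)}$. In particular $\sum_m\|f_m\|^2\le C\|f\|^2$.
\item $|q_m|\le Ca^{1/2}\|f_m\|$ and, for smooth $v$,
$$|\langle f_m,v\rangle-q_m\cdot v(z_m)|\le Ca^{3/2}\|f_m\|\|\nabla v\|_{L^\infty(B_m)}.$$
If $f_m$ is even about $z_m$, the right side can be replaced by $Ca^{5/2}\|f_m\|\|\nabla^2v\|_{L^\infty(B_m)}$.
\item If all the $q_m$ vanish, then $\|f\|^2\le C\sum_m\|f_m\|^2$.
\item $|\sR_\omega(f_m,g_m)|\le Ca\|f_m\|\|g_m\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\zeta_m\in C_c^\infty(B_m)$ equal to $1$ near $\bar B(z_m,a)$, with $|\nabla\zeta_m|\le C/a$. Then $\langle f_m,v\rangle=\langle f_m,\zeta_mv\rangle$ and
\begin{equation}\label{cut}
\|\zeta_mv\|_\cH\le C\big(\|\nabla v\|_{L^2(B_m)}+a^{-1}\|v\|_{L^2(B_m)}\big).
\end{equation}
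For $v\in\cH$ the right side is at most $C\|v\|_\cH$, by the H\"older and Sobolev inequalities. As $\langle f_m,v\rangle=\langle LG_0f,\zeta_mv\rangle$, an integration by parts gives (a).

For (b), apply \eqref{cut} to a constant, to $v-v(z_m)$, and to $v$ minus its Taylor polynomial of degree one at $z_m$. An even $f_m$ annihilates the linear part of this polynomial.

For (c), apply \eqref{cut} to $v$ minus its mean over $B_m$. The Poincar\'e inequality gives $|\langle f_m,v\rangle|\le C\|f_m\|\|\nabla v\|_{L^2(B_m)}$, and the $B_m$ are disjoint.

For (d), dilate by $1/a$ about $z_m$. Since $\Gamma^\omega(ax)=a^{-1}\Gamma^{a\omega}(x)$, the quotient $\sR_\omega(f_m,g_m)/(\|f_m\|\|g_m\|)$ turns into the same quotient at the frequency $a\omega$. Now use \eqref{rsmall}.
\end{proof}

By (a), (b) and the Cauchy-Schwarz inequality, $|\langle f,v\rangle|\le C(Ma)^{1/2}\|f\|\|v\|_{C^1(\bar B)}$. Together with the bound by $\|v\|_{H^1(B)}$, this gives
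\begin{equation}\label{weak}
|\langle f,v\rangle|\le C\tau^{1/2}\|f\|\|v\|_{C^1(\bar B)}.
\end{equation}

\subsubsection{The field generated by the other obstacles}

The next lemma is the source of the uniformity in $M$.

\begin{lemma}\label{exciting}
Let $v_j=G_\omega f_j$ for all $j$, or let $v_j=\Gamma^\omega(\cdot-z_j)q_j$ for all $j$. Then $w_m:=\sum_{j\ne m}v_j$ satisfies
\begin{align}
\sum_m\|\nabla w_m\|_{L^\infty(B_m)}^2&\le C\min\Big\{\frac{aM^{2/3}}{d^4},\frac1{d^3}\Big\}\|f\|^2,\label{grad1}\\
\sum_m\|\nabla^2w_m\|_{L^\infty(B_m)}^2&\le C\frac a{d^6}\|f\|^2.\label{grad2}
\end{align}
\end{lemma}

\begin{proof}
Assume first that $v_j=G_\omega f_j$. By Lemma \ref{local}(b),
\begin{equation}\label{pointwise}
|\nabla^kv_j(x)|\le Ca^{1/2}\|f_j\|\,|x-z_j|^{-1-k}\qquad(x\in B,\ |x-z_j|\ge4a,\ k=0,1).
\end{equation}
The points $z_j$ are $d$-separated, so the $n$-th nearest one to $z_m$ is at distance at least $cn^{1/3}d$. Hence $\sum_{j\ne m}|z_m-z_j|^{-2}\le CM^{1/3}d^{-2}$. The Schur test and Lemma \ref{local}(a) give the first bound in \eqref{grad1}.

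The balls $E_m:=B(z_m,d/4)$ are disjoint, and $B_m\subset B(z_m,d/8)$. All derivatives of $w_m$ solve $(L-\omega^2)w=0$ in $E_m$. By interior elliptic estimates,
\begin{equation}\label{interior}
\|\nabla^kw_m\|^2_{L^\infty(B_m)}\le Cd^{-3}\|\nabla^kw_m\|^2_{L^2(E_m)}.
\end{equation}
Since $w_m=G_\omega f-G_\omega f_m$,
$$\sum_m\|\nabla w_m\|^2_{L^2(E_m)}\le2\|G_\omega f\|_{H^1(B)}^2+2\sum_m\|G_\omega f_m\|^2_{H^1(B)}\le C\|f\|^2.$$
This proves the second bound in \eqref{grad1}.

For \eqref{grad2}, take cut-off functions $\chi_j\in C_c^\infty(B(z_j,d/2))$ equal to $1$ on $E_j$, with $|\nabla^k\chi_j|\le Cd^{-k}$. The fields $\rho_j:=(L-\omega^2)[(1-\chi_j)v_j]$ have disjoint supports, and $|\rho_j|\le Ca^{1/2}d^{-3}\|f_j\|$ by \eqref{pointwise}. Thus $W:=\sum_j(1-\chi_j)v_j=G_\omega\sum_j\rho_j$ satisfies $\|W\|^2_{H^2(B)}\le Cad^{-3}\|f\|^2$. As $W=w_m$ in $E_m$, \eqref{grad2} follows from \eqref{interior}.

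Now let $v_j=\Gamma^\omega(\cdot-z_j)q_j$. Take $\xi_j\in C_c^\infty(B(z_j,a))$ equal to $1$ on $B(z_j,a/2)$, with $|\nabla^k\xi_j|\le Ca^{-k}$, and put
$$\tilde f_j:=(L-\omega^2)[(1-\xi_j)v_j]=q_j\delta_{z_j}-(L-\omega^2)(\xi_jv_j).$$
This field is supported in $B(z_j,a)$, and $G_\omega\tilde f_j=v_j$ outside that ball. It is bounded by $Ca^{-3}|q_j|$, so $\|\tilde f_j\|\le C\|\tilde f_j\|_{L^{6/5}}\le C\|f_j\|$. Also $\|\xi_jv_j\|_{L^2}\le C\|f_j\|$. The total charge of $\tilde f_j-f_j-\omega^2\xi_jv_j$ is zero. Lemma \ref{local}(c) and (a) therefore give
$$\Big\|\sum_j\tilde f_j\Big\|\le\|f\|+C\Big\|\sum_j\xi_jv_j\Big\|_{L^2}+C\Big(\sum_j\|f_j\|^2\Big)^{1/2}\le C\|f\|.$$
It remains to apply the first case to $\sum_j\tilde f_j$.
\end{proof}

\subsection{The algebraic system}

We have $G_0\sigma_m=I$ in $D_m$. Hence $\sS_0(f_m,\sigma_me)=q_m\cdot e$ for $f_m\in X(\bar D_m)$. In particular $C_m$ is real, symmetric and positive definite. For $Q\in\mathbb C^{3M}$ put
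$$JQ:=\sum_m\sigma_mC_m^{-1}Q_m\in X(K).$$
The total charges of $JQ$ are the $Q_m$. We write $U(z):=(U(z_m))_m$.

\begin{proposition}\label{consistency}
Let $f\in X(K)$ have total charges $q$, let $g=JQ$, and let $U$ be a unit plane wave. Then
\begin{align}
|\sS_\omega(f,g)-q\cdot\mathbf BQ|&\le C\eta\|f\|\|g\|,\label{cons1}\\
|\langle f,U\rangle-q\cdot U(z)|&\le C\tau^{1/2}\eta\|f\|.\label{cons2}
\end{align}
If each $D_m$ is symmetric about $z_m$ and $f=Jq$, then $\eta$ can be replaced by $a+(a/d)^3$.
\end{proposition}

\begin{proof}
Put $w_m:=\sum_{j\ne m}G_\omega g_j$ and $\tilde w_j:=\sum_{m\ne j}\Gamma^\omega(\cdot-z_m)q_m$. By the symmetry of the kernel, $\sum_mq_m\cdot w_m(z_m)=\sum_j\langle g_j,\tilde w_j\rangle$. Moreover $\sS_0(f_m,g_m)=q_m\cdot C_m^{-1}Q_m$. Therefore
$$
\sS_\omega(f,g)-q\cdot\mathbf BQ=\sum_m\sR_\omega(f_m,g_m)+\sum_m\big[\langle f_m,w_m\rangle-q_m\cdot w_m(z_m)\big]+\sum_j\big[\langle g_j,\tilde w_j\rangle-Q_j\cdot\tilde w_j(z_j)\big].
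$$
By Lemma \ref{local}, the first sum is at most $Ca\|f\|\|g\|$. By Lemma \ref{local} and \eqref{grad1}, the other two are at most
$$Ca^{3/2}\min\{a^{1/2}M^{1/3}d^{-2},d^{-3/2}\}\|f\|\|g\|.$$
This is \eqref{cons1}.

The left side of \eqref{cons2} is at most $Ca^{3/2}M^{1/2}\|f\|$. If $Ma\le1$, then $a^{3/2}M^{1/2}=\tau^{1/2}a$. If $Ma>1$, the inequality $Md^3\le C$ gives both $a^{3/2}M^{1/2}\le C(a/d)^{3/2}$ and $a^{3/2}M^{1/2}\le Ma^2\le CM^{1/3}(a/d)^2$. This proves \eqref{cons2}.

For symmetric bodies $\sigma_m$ is even about $z_m$, by uniqueness, and so are $f_m$ and $g_m$. We then use the last statement of Lemma \ref{local}(b). With \eqref{grad2}, it bounds the last two sums by $C(a/d)^3\|f\|\|g\|$. In \eqref{cons2} it gains a factor $a$.
\end{proof}

\subsection{An estimate of the density}

Let $\Sigma$ be the set of Proposition \ref{stab}(b), or $\Sigma=\emptyset$ in cases (i)--(iv). Under \eqref{cond} we then have $\|S_\omega^{-1}\|\le C/\delta$. Put
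$$P:=\tau^{1/2}\delta^{-1/2}\log(e/\delta).$$

\begin{lemma}\label{density}
For every unit plane wave $U$ we have $\|f^U\|\le CP$.
\end{lemma}

\begin{proof}
If $\omega\le c_1$ or $Ma\le c_1$, this follows from \eqref{IE}, \eqref{weak} and Proposition \ref{stab}(a). So let $\omega,\tau\ge c_1$. For $g\in X(K)$, \eqref{optical} gives
$$\omega\|F_\omega g\|_{L^2}^2=\operatorname{Im}(S_\omega g,g)\le C\delta^{-1}\|S_\omega g\|^2.$$
Replace the exponentials in $\Psi_\omega$ by their Taylor polynomials of degree $n\ge1$. This shows that $F_\omega g$ is uniformly within $Ce^{-2n}\|g\|$ of a polynomial $p(\theta)$ of degree at most $n+2$. The addition theorem for spherical harmonics gives $\|p\|_{L^\infty(\Sp)}\le Cn\|p\|_{L^2(\Sp)}$. With $n=\lceil\log(e/\delta)\rceil$ we obtain
$$\|F_\omega g\|_{L^\infty}\le Cn\|F_\omega g\|_{L^2}+Ce^{-n}\|g\|\le CP\|S_\omega g\|.$$
Choose $g=S_\omega^{-1}\overline{f^U}$. Then
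$$\|f^U\|^2=\sS_\omega(g,f^U)=-\langle g,U\rangle\le C\|F_\omega g\|_{L^\infty}\le CP\|f^U\|,$$
which is the claim.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

If $\mathbf BQ=0$, then \eqref{cons1} gives $\|JQ\|\le C\eta\delta^{-1}\|JQ\|$. For small $c_0$ this forces $Q=0$, so \eqref{FL} is invertible.

Let $U$ be a unit plane wave, $\mathbf BQ=-U(z)$ and $g=JQ$. For $f\in X(K)$ with total charges $q$, \eqref{IE} yields
$$\sS_\omega(g-f^U,f)=[\sS_\omega(f,g)-q\cdot\mathbf BQ]+[\langle f,U\rangle-q\cdot U(z)].$$
Thus $\|S_\omega(g-f^U)\|\le C\eta(\|g\|+\tau^{1/2})$. By Lemma \ref{density}, $\|g\|\le CP+Cc_0(\|g\|+\tau^{1/2})$. For small $c_0$ we conclude that
\begin{equation}\label{gbounds}
\|g\|\le CP,\qquad\|S_\omega(g-f^U)\|\le C\eta P,\qquad\|g-f^U\|\le C\eta\delta^{-1}P.
\end{equation}
Let $U'$ be a second unit plane wave, with corresponding $Q'$ and $g'$. Expanding $\sS_\omega(f^U-g,f^{U'}-g')$ by means of \eqref{IE}, and using $Q'\cdot U(z)+Q'\cdot\mathbf BQ=0$, we get a form of Schwinger's stationary principle:
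\begin{equation}\label{identity}
\begin{split}
\langle f^U,U'\rangle-Q\cdot U'(z)={}&[\langle g,U'\rangle-Q\cdot U'(z)]+[\langle g',U\rangle-Q'\cdot U(z)]\\
&+[\sS_\omega(g',g)-Q'\cdot\mathbf BQ]-\sS_\omega(f^U-g,f^{U'}-g').
\end{split}
\end{equation}
By Proposition \ref{consistency} and \eqref{gbounds}, each bracket is at most $C\eta P^2$. The last term is at most $C\eta^2\delta^{-1}P^2\le C\eta P^2$. Now take $U'(y)=ve^{-i\kappa_p\hat x\cdot y}$ with $v\parallel\hat x$, and $U'(y)=ve^{-i\kappa_s\hat x\cdot y}$ with $v\perp\hat x$. In view of \eqref{ff}, this gives \eqref{rem}. \qed

\subsection{Proof of Corollary \ref{cor}}

The first part is a substitution in \eqref{rem} with $\delta=1$. For the second part, $P^2=\tau$, and the last statement of Proposition \ref{consistency} bounds the brackets in \eqref{identity} by $C\tau(a+(a/d)^3)$. The last term of \eqref{identity} is at most $C\tau\eta^2\le C\tau(a^2+(a/d)^3)$. \qed

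\section{Solvability of the integral equation \eqref{IE}}\label{s3}

Here we prove Proposition \ref{stab}. As $S_\omega-I$ is compact, it suffices to bound $\|S_\omega f\|$ from below for $f\in X(K)$ with $\|f\|=1$. For such $f$,
\begin{equation}\label{lower}
\|S_\omega f\|\ge|(S_\omega f,f)|=|1+\sR_\omega(f,\bar f)|.
\end{equation}
Give the closed unit ball of $X(\bar\Omega)$ its weak topology, and let $Y$ be the product of $[0,\omega_{\max}]$ with this ball. The space $Y$ is compact and metrizable, and it does not depend on the cluster. Neither does its closed subset
$$Z:=\{(\omega,f)\in Y:\ \sR_\omega(f,\bar f)=-1\}.$$

\begin{lemma}\label{Z}
Let $(\omega,f)\in Z$ and $u=G_\omega f$. Then $u$ vanishes outside $\bar\Omega$, $u\ne0$, $\omega^2\ge\Lambda(\Omega)$, and
$$\partial_\omega\sR_\omega(f,\bar f)=2\omega\|u\|_{L^2}^2>0.$$
\end{lemma}

\begin{proof}
Clearly $\omega>0$ and $f\ne0$, so $u\neq0$. The number $\sS_\omega(f,\bar f)=\|f\|^2-1$ is real, so $F_\omega f=0$ by \eqref{imgamma}. By Rellich's lemma and analyticity, $u=0$ in the connected set $\R^3\setminus\bar\Omega$. Thus $u\in H_0^1(\Omega)$. Since $f=(L-\omega^2)u$,
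$$\|u\|_\cH^2-\omega^2\|u\|^2_{L^2}=\sS_\omega(f,\bar f)\le0,$$
whence $\omega^2\ge\Lambda(\Omega)$. As $u$ has compact support, $G_{\omega'}f=u+(\omega'^2-\omega^2)G_{\omega'}u$ for every $\omega'$, and $G_\omega\bar f=\bar u$. Hence
$\partial_\omega\sR_\omega(f,\bar f)=2\omega\langle\bar f,G_\omega u\rangle=2\omega\int\bar u\cdot u$.
\end{proof}

\subsection{Low frequencies and dilute clusters}

By \eqref{rsmall}, $|\sR_\omega(f,\bar f)|\le1/2$ for small $\omega$. Along any sequence of clusters with $Ma\to0$, unit vectors $f\in X(K)$ tend weakly to zero by \eqref{weak}, so $\sR_\omega(f,\bar f)\to0$ uniformly in $\omega$. With \eqref{lower}, this proves (a).

In case (i), $Z$ is empty by Lemma \ref{Z}. Then $|1+\sR_\omega(f,\bar f)|$ has a positive minimum on $Y$, which proves (c) in that case.

\subsection{Arbitrary clusters}

For $y=(\omega,f)$ and $y'=(\omega',f')$ in $Y$, put
$$\Theta(y,y'):=\int_0^1(\partial_\omega\sR)_{\omega'+t(\omega-\omega')}(f,\bar f')\,dt .$$
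This function is continuous on $Y\times Y$, and $\Theta(y,y)>0$ for $y\in Z$ by Lemma \ref{Z}. So there are $b>0$ and open sets $V_1,\dots,V_N$ covering $Z$ such that $|\Theta|\ge b$ on each $V_k\times V_k$. On the compact set $Y\setminus\bigcup V_k$ we have $|1+\sR_\omega(f,\bar f)|\ge\varepsilon_0$, with a constant $\varepsilon_0\in(0,1/2]$ that we are free to decrease.

Fix a cluster. Call $y=(\omega,f)$ \emph{critical} if $f\in X(K)$, $\|f\|=1$ and $e(y):=\|S_\omega f\|<\varepsilon_0$. A critical pair lies in some $V_k$ by \eqref{lower}, and its frequency exceeds $c_1$ by (a). Let $y,y'\in V_k$ be critical, and let $\varepsilon:=\max\{e(y),e(y')\}$. By \eqref{optical},
$$
(\omega-\omega')\Theta(y,y')=((S_\omega-S_{\omega'})f,f')=(S_\omega f,f')-(f,S_{\omega'}f')-2i\omega'(F_{\omega'}f,F_{\omega'}f')_{L^2}.
$$
Again by \eqref{optical}, $\|F_\omega f\|_{L^2}$ and $\|F_{\omega'}f'\|_{L^2}$ are at most $C\varepsilon^{1/2}$. Hence $\|F_{\omega'}f\|_{L^2}\le C\varepsilon^{1/2}+C|\omega-\omega'|$, and
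$$b|\omega-\omega'|\le C\varepsilon+C\varepsilon_0^{1/2}|\omega-\omega'|.$$
Choosing $\varepsilon_0$ small, independently of the cluster, we obtain
\begin{equation}\label{close}
|\omega-\omega'|\le C\max\{e(y),e(y')\}.
\end{equation}
For each $V_k$ containing critical pairs, take a sequence of them along which $e$ tends to its infimum over the critical pairs of $V_k$. Let $\omega_k$ be a limit point of their frequencies, and let $\Sigma$ be the set of these $\omega_k$. Passing to the limit in \eqref{close} gives $|\omega-\omega_k|\le Ce(y)$ for every critical $y\in V_k$. Consequently
$$\|S_\omega f\|\ge\min\{\varepsilon_0,\,C^{-1}\dist(\omega,\Sigma)\}$$
for all unit vectors $f\in X(K)$. This proves (b).

\subsection{Evenly distributed clusters}

We need a Poincar\'e inequality. If $v\in H^1(B(x,2h))$ vanishes on a ball of radius $\varrho$ contained in $B(x,2h)$, then
\begin{equation}\label{poincare}
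\|v\|_{L^2(B(x,2h))}^2\le C\frac{h^3}{\varrho}\|\nabla v\|^2_{L^2(B(x,2h))}.
\end{equation}
Indeed, the mean $v_0$ of $v$ satisfies $\varrho^{1/2}|v_0|\le C\|v-v_0\|_{L^6}\le C\|\nabla v\|_{L^2}$, while $\|v-v_0\|_{L^2}\le Ch\|\nabla v\|_{L^2}$.

Suppose that (c) fails in case (iii) or (iv), for some $\gamma$. Then there are clusters $K_n$ of that type with $a\to0$, frequencies $\omega_n$, and unit vectors $f_n\in X(K_n)$ with $\|S_{\omega_n}f_n\|\to0$. By \eqref{lower}, a subsequence of $(\omega_n,f_n)$ converges in $Y$ to some $(\omega,f)\in Z$. Put
$$u:=G_\omega f,\qquad u_n:=G_{\omega_n}f_n-G_0S_{\omega_n}f_n,\qquad v_n:=G_0(f_n-f).$$
By the definition of $S_\omega$, $\langle g,u_n\rangle=0$ for all $g\in X(K_n)$, so $u_n$ vanishes in the bodies. In $H^1(B)$ we have $v_n\rightharpoonup0$ weakly and $u_n-u-v_n\to0$ strongly. We show that $u=0$, which contradicts Lemma \ref{Z}.

\medskip
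\emph{Case} (iii). Dividing space into cubes of side $a^{1/3}$, we see that $Ma\le C$ and that $\limsup a\sum_m|\phi(z_m)|^2\le C\|\phi\|^2_{L^2}$ for $\phi\in C_c^\infty$. By Lemma \ref{local}(a) and (b),
\begin{equation}\label{riemann}
|\langle f_n,\phi\rangle|\le Ca^{1/2}\sum_m|\phi(z_m)|\,\|f_{n,m}\|+o(1).
\end{equation}
Hence $|\langle f,\phi\rangle|\le C\|\phi\|_{L^2}$. So $f\in L^2$ and $u\in H^2$.

Let $\varphi\in C_c^\infty(B)$ be real and scalar. The volume of $\bigcup B_m$ tends to zero, so Lemma \ref{local}(a) gives
$$
\sum_m\varphi(z_m)^2\|f_{n,m}\|^2\le C\int_{\bigcup B_m}\varphi^2|\nabla G_0f_n|^2+o(1)\le C\int\varphi^2|\nabla v_n|^2+o(1).
$$
Next, $Lv_n=f_n-f$, $v_n\to0$ in $L^2(B)$, and $\langle\varphi^2\bar f_n,u_n\rangle=0$. Therefore
\begin{align*}
\mu\int\varphi^2|\nabla v_n|^2&\le\operatorname{Re}\langle\bar f_n-\bar f,\varphi^2v_n\rangle+o(1)\\
&=\operatorname{Re}\langle\bar f_n-\bar f,\varphi^2(u_n-u)\rangle+o(1)=-\operatorname{Re}\int\varphi^2\bar f\cdot u+o(1).
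\end{align*}
Take for $\phi$ in \eqref{riemann} the product of $\varphi^2$ with a constant vector. The Cauchy-Schwarz inequality now gives
$$\Big|\int\varphi^2f\Big|^2\le C\int\varphi^2\ \int\varphi^2|f||u|.$$
Concentrating $\varphi$ at Lebesgue points, we find $|f|\le C|u|$, and so $|Lu|\le C|u|$, almost everywhere. As $u$ has compact support, Lemma \ref{ucp} gives $u=0$.

\medskip
\emph{Case} (iv). If $a/h^3$ is bounded along a subsequence, we are in case (iii) with another $\gamma$. Otherwise $h^3/a\to0$. Cover $\Omega$ by balls $B(x,2h)$, $x\in\Omega$, with bounded overlap. Each of them contains a body. By \eqref{poincare}, $\|u_n\|^2_{L^2(\Omega)}\le Ch^3/a\to0$, so $u=0$. This completes the proof of Proposition \ref{stab}. \qed

\section{Optimality of the results}\label{s4}

By scaling and rotation invariance, a ball of diameter $a$ has the capacitance $\beta aI$, with $\beta=\beta(\lambda,\mu)>0$. We may assume that $0\in\Omega$.

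\subsection{Proof of Theorem \ref{sharp}}

We fix the balls and compare three choices of the points $z_m$. The true far-field is the same for all three. Let $r>0$ be small, with $B(0,2r)\subset\Omega$. The constant $c$ of the theorem is chosen after $r$, whereas $C$ and $c'$ below do not depend on $r$.

We may assume that $Ma\le r^2$. Otherwise replace $M$ by $M_1:=\lfloor r^2/a\rfloor$, which is at least $8$ because $a\le c^{4/3}$. In that case $d^3\le c/M\le a$, so $M_1^{1/3}(a/d)^{1/2}\ge(r^2/2)^{1/3}$. Hence the replacement changes $\tau\eta$ at most by a factor depending on $r$.

Put
$$n:=\big\lfloor\min\{M^{1/3},(rd/a)^{1/2}\}\big\rfloor\ge2,\qquad k:=\lfloor M^{1/3}/n\rfloor,\qquad\ell:=\frac r{4k},\qquad M':=(kn)^3\in[M/8,M].$$
For $m=(p,q)\in\{0,\dots,k-1\}^3\times\{0,\dots,n-1\}^3$ and $0\le t\le a/4$, let
$$z_m(t):=\ell p+\Big(2d+\frac t{2n}\Big)q,\qquad D_m:=B(z_m(0),a/2).$$
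The indices with a given $p$ form a block. Since $knd\le c^{1/3}\le r/24$, each block has side at most $3nd\le\ell/2$. So the balls are at mutual distances at least $d$, and $|z_m(t)|\le r$. Also $|\dot z_m|\le1$, so that $z_m(t)\in D_m$. Moreover
$$a\sum_{j\ne m}|z_m(t)-z_j(t)|^{-1}\le C\Big(\frac{an^2}d+\frac{an^3k^2}\ell\Big)\le Cr.$$
Take $U(x)=\theta e^{i\kappa_p\theta\cdot x}$. For small $r$, a Neumann series in the maximum norm shows that \eqref{FL}, written at the points $z_m(t)$, is invertible and that $Q_m=-\beta a(\theta+O(r))$. The main term of \eqref{expp} at $\hat x=-\theta$ is $A(t)\theta/(4\pi c_p^2)$, where
$$A(t):=Q\cdot U(z)=-U(z)\cdot\mathbf B^{-1}U(z)=-\beta aM'(1+O(r)).$$
The points $z_m(0)+a\theta/4\in D_m$ give instead the value $\tilde A=e^{i\kappa_pa/2}A(0)$. Thus
\begin{equation}\label{low1}
|\tilde A-A(0)|\ge c'M'a^2.
\end{equation}
Since $\mathbf B$ is symmetric,
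$$
A'(t)=2\sum_mQ_m\cdot(\dot z_m\cdot\nabla)U(z_m)+\sum_{m\ne j}Q_m\cdot\big[((\dot z_m-\dot z_j)\cdot\nabla)\Gamma^\omega(z_m-z_j)\big]Q_j .
$$
The first sum is $O(M'a)$. The pairs from different blocks contribute at most $Ca^2M'n^3k\ell^{-2}\le C(M'a)^2r^{-2}\le CM'a$. Within a block, $\dot z_m-\dot z_j=x/(4nd+t)$, where $x=z_m-z_j$ and $|x|\le\min\{2r,6nd\}$. By \eqref{series}, $(x\cdot\nabla)\Gamma^\omega(x)=-\Gamma^0(x)+O(|x|)$. For small $r$, each of these $M'(n^3-1)$ terms therefore has real part at most $-c'a^2(nd)^{-2}$. Integrating in $t$, we get
\begin{equation}\label{low2}
|A(a/4)-A(0)|\ge c'M'n\frac{a^3}{d^2}-CM'a^2.
\end{equation}
Let $E$ be the largest value of $|\cR_p|$ at $\hat x=-\theta$ among the three choices $z_m(0)$, $z_m(0)+a\theta/4$ and $z_m(a/4)$. The left sides of \eqref{low1} and \eqref{low2} are at most $CE$. Hence $M'a(a+na^2/d^2)\le CE$, and so $E\ge c\,\tau\eta$. \qed

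\subsection{Proof of Theorem \ref{failure}}

We enclose a cavity by a thick wall of balls. A tiny displacement of the balls moves the resonance of the cavity by much more than its width. Limits are taken as $a\to0$, and $O(a^\infty)$ means $O(a^k)$ for every $k$.

Choose a smooth domain $\Omega_1\Subset\Omega$ with $\omega_0^2:=\Lambda(\Omega_1)<\omega_{\max}^2$. Put $T:=\Omega\setminus\bar\Omega_1$ and $h:=a^{s/3}$. Let the $z_m$ be the points of $h\mathbb Z^3\cap T$ at distance at least $h$ from $\partial T$. Let $K$ and $K'$ be the unions of the closed balls of diameter $a$ centered at the $z_m$ and at the $(1+a^2)z_m$, respectively. For small $a$, the point $z_m$ lies in the $m$-th ball of both clusters. They thus have the same $z_m$ and $C_m$, and $M\asymp a^{-s}$, $d\asymp h$.

Let $O\Subset O'\Subset T$ be open sets, and let $v$ vanish on $K$. By \eqref{poincare},
\begin{equation}\label{wall}
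\|v\|^2_{L^2(O)}\le Ca^{s-1}\|\nabla v\|_{L^2(O')}^2.
\end{equation}
In particular, weak $H^1$-limits of such fields vanish in $T$. Suppose in addition that $(L-\omega^2)v=0$ in $T\setminus K$, with $\omega\le\omega_{\max}$. Testing with $\varphi^2\bar v$, for a cut-off function $\varphi$, gives Caccioppoli's inequality $\|\nabla v\|_{L^2(O)}\le C\|v\|_{L^2(O')}$. Alternating the two inequalities on nested sets yields $\|v\|_{H^1(O)}=O(a^\infty)\|v\|_{L^2(T)}$. Fix a real $\psi\in C_c^\infty(\Omega)$ equal to $1$ near $\bar\Omega_1$. Then
\begin{equation}\label{comm}
\|[L,\psi]v\|_{L^2}=O(a^\infty)\|v\|_{L^2(T)}.
\end{equation}
The same holds for $K'$.

For $\phi\in L^2(\Sp)^3$, let $H_\omega\phi:=\int_{\Sp}\Psi_\omega(\theta,\cdot)\phi(\theta)\,d\theta$, so that $\langle\bar g,H_\omega\phi\rangle=(\phi,F_\omega g)_{L^2}$. For a rigid obstacle $E$, let $\cF_E(\omega)\phi$ be the far-field $c_p^{1/2}U_p^\infty+c_s^{1/2}U_s^\infty$ produced by the incident wave $H_\omega\phi$. The operator $\cF_0:=\cF_{\bar\Omega}(\omega_0)$ is compact. If $f\in X(\bar\Omega)$, uniqueness for the exterior problem shows that
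\begin{equation}\label{solid}
G_{\omega_0}f+H_{\omega_0}\phi=0\ \text{ in }T\quad\Longrightarrow\quad F_{\omega_0}f=\cF_0\phi .
\end{equation}
The spectrum of $\cF_0$ is countable. Fix $\nu\in\R$ such that $\zeta:=1/((\nu-i)\omega_0)$ lies outside it.

\medskip
\emph{Step 1: the two cavities are detuned.} Put $\Lambda_a:=\Lambda(\Omega\setminus K)$ and $\Lambda_a':=\Lambda(\Omega\setminus K')$. Both are at most $\omega_0^2$. Let $v,v'$ be corresponding $L^2$-normalized eigenfunctions, extended by zero. Their weak limit points in $H_0^1(\Omega)$ are normalized and vanish in $T$. Hence $\Lambda_a,\Lambda_a'\to\omega_0^2$ and $\|\psi v\|_{L^2},\|\psi v'\|_{L^2}\to1$. By \eqref{comm}, the Rayleigh quotient of $\psi v$ is $\Lambda_a+O(a^\infty)$. The field $x\mapsto(\psi v)(x/(1+a^2))$ is supported in $\Omega$ and vanishes on $(1+a^2)K\supset K'$. Therefore, for small $a$,
\begin{equation}\label{detune}
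\Lambda_a'\le(1+a^2)^{-2}\Lambda_a+O(a^\infty)\le\Lambda_a-\omega_0^2a^2.
\end{equation}

\medskip
\emph{Step 2: $K'$ resonates.} On $X(K')$ consider
$$A_\omega:=S_\omega+(\nu-i)\omega F_\omega^*F_\omega.$$
By \eqref{optical} this is an analytic family of self-adjoint operators, and $A_\omega-I$ is compact. For $f\in X(K')$ and $\phi=(\nu-i)\omega F_\omega f$, the field
\begin{equation}\label{vanish}
G_\omega f+H_\omega\phi-G_0A_\omega f
\end{equation}
is annihilated by $X(K')$, so it vanishes on $K'$.

We claim that there is $b\in(0,1)$ such that, for all small $a$,
\begin{equation}\label{mono}
|\omega-\omega_0|\le b,\quad\|f\|=1,\quad\|A_\omega f\|\le b\quad\Longrightarrow\quad((\partial_\omega A_\omega)f,f)\ge b.
\end{equation}
If not, there is a sequence with $a\to0$, $\omega_n\to\omega_0$, $\|f_n\|=1$, $\|A_{\omega_n}f_n\|\to0$, $f_n\rightharpoonup f$ and $\limsup((\partial_\omega A_{\omega_n})f_n,f_n)\le0$. The limit of the fields \eqref{vanish} vanishes in $T$. By \eqref{solid}, $\phi=\zeta^{-1}F_{\omega_0}f$ satisfies $\cF_0\phi=\zeta\phi$. So $F_{\omega_0}f=0$, and $\omega\|F_\omega f\|^2_{L^2}$ vanishes at $\omega_0$ together with its derivative. Passing to the limit in $(A_{\omega_n}f_n,f_n)$ gives $(\omega_0,f)\in Z$. Then $((\partial_\omega A_{\omega_n})f_n,f_n)$ tends to $\partial_\omega\sR_{\omega_0}(f,\bar f)$, which is positive by Lemma \ref{Z}. This contradiction proves \eqref{mono}.

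Now put $\omega':=\sqrt{\Lambda_a'}$, $\rho:=[L,\psi]v'$ and $f:=(L-\omega'^2)(\psi v')-\rho\in X(K')$. Then
$$G_{\omega'}f=\psi v'-G_{\omega'}\rho,\qquad F_{\omega'}f=-F_{\omega'}\rho.$$
As $\psi v'$ vanishes on $K'$, \eqref{comm} gives $\|A_{\omega'}f\|=O(a^\infty)$, while $\|f\|$ is bounded below. So $A_{\omega'}$ has an eigenvalue of size $O(a^\infty)$.

By analytic perturbation theory \cite[Chapter VII]{Kato}, the eigenvalues of $A_\omega$ below $1$, numbered increasingly, are continuous and piecewise analytic in $\omega$. Their derivatives have the form $((\partial_\omega A_\omega)f,f)$ with $f$ a unit eigenvector. By \eqref{mono}, our eigenvalue has derivative at least $b$ as long as it stays in $[-b,b]$ and $|\omega-\omega_0|\le b$. It therefore vanishes at a frequency
$$\omega_*=\omega'+O(a^\infty)<\omega_{\max}.$$
Let $0\ne f_*\in\ker A_{\omega_*}$ and $\phi_*:=(\nu-i)\omega_*F_{\omega_*}f_*$. The field $G_{\omega_*}f_*+H_{\omega_*}\phi_*$ vanishes on $K'$. If $\phi_*$ were zero, Rellich's lemma would give $G_{\omega_*}f_*=0$ everywhere, and so $f_*=0$. Hence we can normalize $\|\phi_*\|_{L^2}=1$, and
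\begin{equation}\label{res}
\cF_{K'}(\omega_*)\phi_*=F_{\omega_*}f_*=(\zeta+o(1))\phi_*.
\end{equation}

\medskip
\emph{Step 3: $K$ does not resonate.} Let $u=H_{\omega_*}\phi_*+G_{\omega_*}f$, with $f\in X(K)$, be the total field for $K$. Then $\psi u\in H_0^1(\Omega\setminus K)$ and $(L-\omega_*^2)(\psi u)=[L,\psi]u$ off $K$. By \eqref{detune}, $\Lambda_a-\omega_*^2\ge\omega_0^2a^2/2$. So \eqref{comm} gives
\begin{equation}\label{empty}
\|\psi u\|_{L^2}\le Ca^{-2}\|[L,\psi]u\|_{L^2}=O(a^\infty)(1+\|f\|).
\end{equation}
Suppose that $\|f\|\to\infty$ along a sequence. As $S_{\omega_*}f=-F_{\omega_*}^*\phi_*$ is bounded, a subsequence of $(\omega_*,f/\|f\|)$ converges to a point $(\omega_0,\tilde f)\in Z$, and $u/\|f\|\rightharpoonup G_{\omega_0}\tilde f$ in $H^1(B)$. This limit vanishes in $T$ by \eqref{wall} and in $\Omega_1$ by \eqref{empty}, contrary to Lemma \ref{Z}.

Thus $f$ is bounded. Every weak limit point of $(f,\phi_*)$ satisfies the hypothesis of \eqref{solid}. Since $F_{\omega_0}$ and $\cF_0$ are compact, it follows that $\|\cF_K(\omega_*)\phi_*-\cF_0\phi_*\|_{L^2}\to0$. With \eqref{res}, we obtain
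$$\liminf_{a\to0}\big\|(\cF_{K'}(\omega_*)-\cF_K(\omega_*))\phi_*\big\|_{L^2}\ge\|(\zeta-\cF_0)^{-1}\|^{-1}>0.$$
Finally, $H_{\omega_*}\phi_*$ is a superposition of unit plane waves with bounded total weight. So the two far-fields differ by at least a fixed constant for one of these waves and some $\hat x$. \qed

\section{Appendix}

The following case of unique continuation for the Lam\'e system was used in Section \ref{s3}. We include a short proof, modeled on the Gaussian inequalities of Treves \cite{Tr}.

\begin{lemma}\label{ucp}
If $u\in H^2(\R^3)^3$ has compact support and $|Lu|\le C|u|$ almost everywhere, then $u=0$.
\end{lemma}

\begin{proof}
The space $\mathcal G:=L^2(e^{|x|^2}dx)$ is the orthogonal sum of the Hermite spaces $\mathcal G_n:=\operatorname{span}\{\partial^\alpha e^{-|x|^2}:|\alpha|=n\}$. In $\mathcal G$ the formal adjoint of $\partial_j$ is $\partial_j^*=-\partial_j-2x_j$, and $\partial_j^*\partial^\alpha e^{-|x|^2}=2\alpha_j\partial^{\alpha-e_j}e^{-|x|^2}$. On $\mathcal G_n$ this gives $\sum_j\partial_j^*\partial_j=2n+6$ and $[\Delta^*,\Delta]=16n+24$. Hence
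$$\|\nabla p\|_{\mathcal G}^2=(2n+6)\|p\|^2_{\mathcal G},\qquad\|\Delta p\|^2_{\mathcal G}\ge(16n+24)\|p\|^2_{\mathcal G}\qquad(p\in\mathcal G_n).$$
Let $w\in\mathcal G_n^3$ and $g=Lw\in\mathcal G_{n+2}^3$. The identity $(\lambda+2\mu)\Delta\div w=-\div g$ gives $\|\div w\|_{\mathcal G}\le C\|g\|_{\mathcal G}$. Then $\mu\Delta w=-g-(\lambda+\mu)\nabla\div w$ gives $\|w\|_{\mathcal G}\le C\|g\|_{\mathcal G}$, with $C$ independent of $n$.

For a compactly supported $u\in H^2$, an integration by parts shows that the component of $Lu$ in $\mathcal G_{n+2}^3$ is $L$ applied to the component of $u$ in $\mathcal G_n^3$. Summing over $n$, we get $\|u\|_{\mathcal G}\le C\|Lu\|_{\mathcal G}$. Applied to $u(\cdot/t)$, this reads
$$\|e^{t^2|x|^2/2}u\|_{L^2}\le Ct^{-2}\|e^{t^2|x|^2/2}Lu\|_{L^2}\qquad(t>0).$$
Taking $t$ large proves the lemma.
\end{proof}

\end{document}
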